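\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\title[Hardy--Littlewood constants independent of the degree]{Hardy--Littlewood inequalities with constants independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constants in the Hardy--Littlewood inequality for real $m$-linear forms on $\ell_{p}$ are bounded by an absolute constant when $m<p\leq 6m/5$. Boundedness was known for $p\leq m+O(1)$, and the published estimates for $p$ proportional to $m$ are exponential in $m$. This is a particular case of a result for vector valued mappings on $\ell_{p_{1}}\times\cdots\times\ell_{p_{m}}$: if the target space has nontrivial type and the summability exponent is large enough, then the inequality of Dimant and Sevilla-Peris holds with a constant that does not depend on $m$. For real spaces the assumption on the type cannot be removed.
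\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$. The coefficients of an $m$-linear mapping $T$ on $\ell_{p_{1}}\times\cdots\times\ell_{p_{m}}$ are the values $a_{\bi}=T(e_{i_{1}},\ldots,e_{i_{m}})$, where $\bi=(i_{1},\ldots,i_{m})$. If $\frac12\leq\frac{1}{p_{1}}+\cdots+\frac{1}{p_{m}}<1$, every continuous scalar valued $T$ satisfies
\begin{equation}\label{HL}
\Big(\sum_{\bi}|a_{\bi}|^{\lambda}\Big)^{1/\lambda}\leq C\Vert T\Vert\,,
\qquad \frac1\lambda=1-\Big(\frac{1}{p_{1}}+\cdots+\frac{1}{p_{m}}\Big)\,,
\end{equation}
and no smaller exponent works. This is due to Hardy and Littlewood \cite{HL} for $m=2$ and to Dimant and Sevilla-Peris \cite[Proposition~4.1]{DS} in general. The latter result completed the inequalities of Bohnenblust and Hille \cite{BH} and Praciano-Pereira \cite{PP}, which deal with smaller values of $\sum 1/p_{j}$. With the exponents settled, the main question is how the constant depends on $m$. Our first result removes this dependence on a fixed interval of values of $\sum 1/p_{j}$.

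\begin{theorem}\label{scalar}
There is an absolute constant $C$ such that \eqref{HL} holds for every $m$, all $1\leq p_{1},\ldots,p_{m}\leq\infty$ with
\[
\frac56\leq\frac{1}{p_{1}}+\cdots+\frac{1}{p_{m}}<1
\]
and every continuous $m$-linear $T:\ell_{p_{1}}\times\cdots\times\ell_{p_{m}}\to\K$. In particular, the real Hardy--Littlewood constants for $m$-linear forms on $\ell_{p}$ are uniformly bounded for $m<p\leq 6m/5$.
\end{theorem}

\noindent Let us compare this with earlier estimates when all the $p_{j}$ equal $p$. The method of \cite{DS} gives $C\leq 2^{(m-1)/2}$. Albuquerque, Ara\'ujo, Maia, Nogueira, Pellegrino and Santos \cite{AAMNPS} improved this to $2^{(m-1)(p-m)/p}$, which is the closest result to ours that we have found in the literature. Their bound stays bounded if $p-m$ does, and it is exponential in $m$ if $p=cm$ with $c>1$. Polynomial bounds have been obtained at the opposite end of the scale. For multilinear forms see \cite{BPS} when $p=\infty$ and \cite{AP} when $p>2m(m-1)^{2}$. For complex polynomials see the recent papers \cite{PT1} when $p=\infty$ and \cite{PT2} when $p/m^{2}\to\infty$.

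Theorem~\ref{scalar} follows from a version of \cite[Theorem~1.2(1)]{DS} in which the constant does not depend on the degree. The hypothesis of cotype is replaced by that of Walsh cotype, defined in \eqref{walsh} below. By a theorem of Bourgain \cite{Bo}, every space of nontrivial type has finite Walsh cotype.

\begin{theorem}\label{main}
Let $Y$ have Walsh cotype $s$ with constant $W$, and let $v:X\to Y$ be $(r,1)$--summing, where $1\leq r\leq s$. Let $1\leq p_{1},\ldots,p_{m}\leq\infty$ be such that
\[
\frac1\lambda=\frac1r-\Big(\frac{1}{p_{1}}+\cdots+\frac{1}{p_{m}}\Big)>0\,,
\]
and let $T:\ell_{p_{1}}\times\cdots\times\ell_{p_{m}}\to X$ be continuous and $m$-linear, with coefficients $(a_{\bi})$.
\begin{enumerate}
\item\label{main-i} If $\lambda\geq 3s$, then
\[
\Big(\sum_{\bi}\Vert va_{\bi}\Vert^{\lambda}\Big)^{1/\lambda}\leq C_{s}\,W\,\pi_{r,1}(v)\,\Vert T\Vert\,,
\]
where $C_{s}$ depends only on $s$.
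\item\label{main-ii} If $r\geq2$, the same holds for all $\lambda\geq s$, with $C_{s}=1$.
\end{enumerate}
\end{theorem}

\noindent Part \eqref{main-ii} is easy. The substance of the theorem is the case $r<2$, which includes scalar valued forms and the operators in the theorems of Bennett--Carl, Grothendieck and Kwapie\'n.

The proofs in \cite{PP,DS,AAMNPS} start from a mixed inequality on $\ell_{\infty}$ and transfer it to $\ell_{p}$. That route cannot give Theorem~\ref{scalar}. Indeed, the real form
\begin{equation}\label{example}
T(z_{1},\ldots,z_{m})=\sum_{\epsilon_{2},\ldots,\epsilon_{m}=\pm1}z_{1}(\epsilon)\prod_{j=2}^{m}\frac{z_{j}(1)+\epsilon_{j}z_{j}(2)}{2}
\end{equation}
has norm $1$ on $\ell_{\infty}$, while the $\ell_{1}(\ell_{\lambda})$ norm of its coefficients is $2^{(m-1)/\lambda}$. The loss appears because each product in \eqref{example} is large only for very few choices of signs.

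On $\ell_{p}$ one can try to exploit this by choosing the signs first and then enlarging the coordinates used by the few terms that are large. The difficulty is that enlarging these coordinates also changes the other terms. We deal with it by enlarging them at random, without changing their means. Each term can then recover its own enlargement and average out all the others (Lemma~\ref{boost}). An entropy argument shows that, for a fixed proportion of the coefficients, either this works or Kahane's inequality in boundedly many variables is enough.

\section{Definitions and preliminaries}

Banach spaces are over $\K$. We write $[n]=\{1,\ldots,n\}$, and $t'$ is the conjugate exponent of $t$. The $i$-th coordinate of a vector $z$ is $z(i)$. We agree that $0^{0}=1$.

An operator $v:X\to Y$ is $(r,1)$--summing if there is $C$ such that
\[
\Big(\sum_{i}\Vert vx_{i}\Vert^{r}\Big)^{1/r}\leq C\sup_{|t_{i}|\leq1}\Big\Vert\sum_{i}t_{i}x_{i}\Big\Vert
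\]
for all finite families in $X$. The best $C$ is $\pi_{r,1}(v)$. We refer to \cite{DJT} for summing operators, type and cotype.

A space $Y$ has \emph{Walsh cotype} $s$, where $2\leq s<\infty$, with constant $W\geq1$ if
\begin{equation}\label{walsh}
\Big(\sum_{B\subseteq[N]}\Vert\widehat f(B)\Vert^{s}\Big)^{1/s}\leq W\big(\E\Vert f\Vert^{2}\big)^{1/2}
\end{equation}
for every $N$ and every $f:\{-1,1\}^{N}\to Y$ with Walsh coefficients $\widehat f(B)$. This property implies cotype $s$, as well as Walsh cotype $t$ for all $t\geq s$. Hilbert spaces have it with $s=2$ and $W=1$. By interpolation, $\ell_{q}$ has it with $s=\max\{q,q'\}$ and $W=1$ for $1<q<\infty$. By duality, \eqref{walsh} gives
\begin{equation}\label{dual}
\big(\E\Vert\psi\Vert^{2}\big)^{1/2}\leq W\Big(\sum_{B}\Vert\widehat\psi(B)\Vert^{s'}\Big)^{1/s'}
\qquad\text{for }\psi:\{-1,1\}^{N}\to Y^{*}\,.
\end{equation}

We also use \textbf{Kahane's inequality} between $L_{2}$ and $L_{1}$, whose constant is $\sqrt2$ in every Banach space \cite{LO}. Iterating it, if a vector valued function $f$ is linear in each of $t$ independent vectors of random signs, then
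\begin{equation}\label{kahane}
\big(\E\Vert f\Vert^{2}\big)^{1/2}\leq 2^{t/2}\,\E\Vert f\Vert\,.
\end{equation}

Throughout, $y=(y_{1},\ldots,y_{m})$ is uniformly distributed on $\Omega=(\{-1,1\}^{n})^{m}$, and $\E_{y}$ is the corresponding average. The functions $y_{\bi}=y_{1}(i_{1})\cdots y_{m}(i_{m})$, for $\bi\in[n]^{m}$, are distinct Walsh functions on $\Omega$.

Finally, let $P$ be a probability on $[n]^{m}$, with expectation $\E_{P}$. For $A\subseteq[m]$, let $\bi_{A}$ be the restriction of $\bi$ to $A$ and let $P_{A}$ be its distribution. On the support of $P$ we define
\[
h_{A}(\bi)=-\log P_{A}(\bi_{A})\,.
\]
We abbreviate $P_{j}=P_{\{j\}}$, $h_{j}=h_{\{j\}}$ and $h=h_{[m]}$. Note that $h_{A}(\bi)$ increases with $A$.

\section{Proof of Theorem~\ref{main}}

It is enough to consider $T$ defined on $\ell_{p_{1}}^{n}\times\cdots\times\ell_{p_{m}}^{n}$, with $\Vert T\Vert=\pi_{r,1}(v)=1$ and $vT\neq0$. We fix such a mapping for the whole section and put
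\[
S=\Big(\sum_{\bi}\Vert va_{\bi}\Vert^{\lambda}\Big)^{1/\lambda},\qquad
P(\bi)=\frac{\Vert va_{\bi}\Vert^{\lambda}}{S^{\lambda}}\,,\qquad
\theta_{j}=\frac{1}{p_{j}}\,,\qquad\theta=\sum_{j=1}^{m}\theta_{j}\,.
\]
Our aim is to bound $S$. We have $\Vert va_{\bi}\Vert=Se^{-h(\bi)/\lambda}$ and
\begin{equation}\label{exponents}
\theta+\frac1\lambda=\frac1r\,,\qquad\theta+\frac{1}{r'}=1-\frac1\lambda\,.
\end{equation}

The norm of $T$ is used only through the following inequality. Let $k\in[m]$, let $w_{1},\ldots,w_{m}$ be nonnegative functions on $[n]$, and suppose that $|z_{j}(i)|\leq w_{j}(i)^{\theta_{j}}$ for all $j$ and $i$. Then $\Vert z_{j}\Vert_{p_{j}}\leq(\sum_{i}w_{j}(i))^{\theta_{j}}$, and the definition of $\pi_{r,1}$ gives
\begin{equation}\label{basic}
\sum_{i=1}^{n}\big\Vert vT(z_{1},\ldots,z_{k-1},z_{k}(i)e_{i},z_{k+1},\ldots,z_{m})\big\Vert^{r}
\leq\prod_{j=1}^{m}\Big(\sum_{i=1}^{n}w_{j}(i)\Big)^{r\theta_{j}}.
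\end{equation}

Given $k\in A\subseteq[m]$, we consider the following functions on the support of $P$:
\[
U=h-h_{A}\,,\qquad V=h_{A}-h_{k}\,,\qquad d=U+V=h-h_{k}\,,
\]
\[
M=\sum_{j}\theta_{j}(h_{k}-h_{j})\,,\qquad
\delta=\sum_{j}\theta_{j}(h_{A\cup\{j\}}-h_{A})\,,\qquad
\sigma(t)=\sum_{j:\ h_{A\cup\{j\}}-h_{j}>t}\theta_{j}\,.
\]
All of them except $M$ are nonnegative. We prove two estimates for $S$. The first is useful where $V$ or $M$ is large, and the second where $U$ is large.

In the first one we rescale the variables by the marginals of $P$. The same rescaling is used for polynomials by Pellegrino and Teixeira \cite{PT2}.

\begin{proposition}\label{first}
Let $k\in A\subseteq[m]$ and $E_{1}=M+\frac Vs-\frac d\lambda$. Then
\[
S\,\big(\E_{P}\,e^{rE_{1}}\big)^{1/r}\leq 2^{|A|/2}\,W\,.
\]
If $r\geq2$ and $A=[m]$, the factor $2^{|A|/2}$ can be omitted.
\end{proposition}

\begin{proof}
Let $b_{\bi}=va_{\bi}\prod_{j}P_{j}(i_{j})^{\theta_{j}}$ and $g_{i}(y)=\sum_{\bi:\,i_{k}=i}b_{\bi}y_{\bi}$. We apply \eqref{basic} with $z_{j}(i)=P_{j}(i)^{\theta_{j}}y_{j}(i)$ and get $\sum_{i}\E_{y}\Vert g_{i}\Vert^{r}\leq1$.

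For $\alpha\in[n]^{A}$ let $\beta_{\alpha}=\max\{\Vert b_{\bi}\Vert:\bi_{A}=\alpha\}$. We write
\[
g_{i}(y)=\sum_{\alpha:\,\alpha_{k}=i}f_{\alpha}(y)\prod_{j\in A}y_{j}(\alpha_{j})\,,
\]
where $f_{\alpha}$ depends only on the $y_{j}$ with $j\notin A$. Each $b_{\bi}$ with $\bi_{A}=\alpha$ is a Walsh coefficient of $f_{\alpha}$, so $\beta_{\alpha}\leq\E_{y}\Vert f_{\alpha}\Vert$. Minkowski's inequality, followed by \eqref{walsh} and \eqref{kahane} in the variables $(y_{j})_{j\in A}$, gives
\[
\Big(\sum_{\alpha:\,\alpha_{k}=i}\beta_{\alpha}^{s}\Big)^{1/s}
\leq\E_{y}\Big(\sum_{\alpha:\,\alpha_{k}=i}\Vert f_{\alpha}\Vert^{s}\Big)^{1/s}
\leq 2^{|A|/2}W\,\E_{y}\Vert g_{i}\Vert
\leq 2^{|A|/2}W\big(\E_{y}\Vert g_{i}\Vert^{r}\big)^{1/r}.
\]
If $r\geq2$ and $A=[m]$, then \eqref{walsh} alone bounds the left-hand side by $W(\E_{y}\Vert g_{i}\Vert^{r})^{1/r}$.

Since $r\leq s$, Jensen's inequality shows that, whenever $P_{k}(i)>0$,
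\[
\Big(\sum_{\alpha:\,\alpha_{k}=i}\beta_{\alpha}^{s}\Big)^{r/s}
\geq\Big(\E_{P}\big[\Vert b_{\bi}\Vert^{s}e^{V}\,\big|\,i_{k}=i\big]\Big)^{r/s}
\geq\E_{P}\big[\Vert b_{\bi}\Vert^{r}e^{rV/s}\,\big|\,i_{k}=i\big]\,.
\]
The sum over $i$ of the right-hand side is $\E_{P}\big[\Vert b_{\bi}\Vert^{r}e^{rV/s+h_{k}}\big]$. This equals $S^{r}\E_{P}e^{rE_{1}}$, because $\Vert b_{\bi}\Vert=S\exp(-h/\lambda-\sum_{j}\theta_{j}h_{j})$ and $h_{k}/r=\theta h_{k}+h_{k}/\lambda$.
\end{proof}

\noindent The next lemma is our main tool. It allows us to enlarge a set of coordinates that depends on $y$ in an arbitrary way, and yet the functions $G_{\alpha}$ that appear do not depend on this set.

\begin{lemma}\label{boost}
Let $k\in[m]$ and $K\geq1$, and let $w_{1},\ldots,w_{m}$ be nonnegative functions on $[n]$, each with sum at most $Z$. Let $\Gamma$ be a finite set. For each $j$, let $(B_{j}^{\alpha})_{\alpha\in\Gamma}$ be pairwise disjoint subsets of $[n]$, and assume that each $B_{k}^{\alpha}$ is a singleton $\{i_{\alpha}\}$. Define
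\[
w(\bi)=\prod_{j}w_{j}(i_{j})^{\theta_{j}},\qquad
\mu_{\alpha}(\bi)=\sum_{j:\ i_{j}\notin B_{j}^{\alpha}}\theta_{j}\,,\qquad
G_{\alpha}(y)=\sum_{\bi:\ i_{k}=i_{\alpha}}K^{-2\mu_{\alpha}(\bi)}\,w(\bi)\,y_{\bi}\,va_{\bi}\,.
\]
If the functions $\chi_{\alpha}:\Omega\to[0,1]$ satisfy $\E_{y}\chi_{\alpha}\leq W/K$, then
\[
\Big(\sum_{\alpha\in\Gamma}\E_{y}\big[\chi_{\alpha}\Vert G_{\alpha}\Vert^{r}\big]\Big)^{1/r}\leq\Big(\frac{2WZ}{K}\Big)^{\theta}.
\]
\end{lemma}

\begin{proof}
We first fix $y\in\Omega$ and $\Lambda\subseteq\Gamma$. Let $\epsilon_{j}^{\alpha}$, for $j\in[m]$ and $\alpha\in\Lambda$, be independent random signs with $\E_{\epsilon}\epsilon_{j}^{\alpha}=K^{-\theta_{j}}$. Put $u_{j}(i)=w_{j}(i)^{\theta_{j}}y_{j}(i)$ and
\[
z_{j}(i)=
\begin{cases}
K^{\theta_{j}}\epsilon_{j}^{\alpha}\,u_{j}(i)&\text{if }i\in B_{j}^{\alpha}\text{ for some }\alpha\in\Lambda\,,\\
u_{j}(i)&\text{otherwise.}
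\end{cases}
\]
In both cases $\E_{\epsilon}z_{j}(i)=u_{j}(i)$. Let $\alpha\in\Lambda$. If $i\notin B_{j}^{\alpha}$, then $z_{j}(i)$ is independent of $\epsilon_{j}^{\alpha}$. Therefore
\[
\E_{\epsilon}\big[\epsilon_{j}^{\alpha}z_{j}(i)\big]=
\begin{cases}
K^{\theta_{j}}u_{j}(i)&\text{if }i\in B_{j}^{\alpha}\,,\\
K^{-\theta_{j}}u_{j}(i)&\text{if }i\notin B_{j}^{\alpha}\,.
\end{cases}
\]
The signs corresponding to different values of $j$ are independent, so multilinearity gives
\[
\E_{\epsilon}\Big[\epsilon_{1}^{\alpha}\cdots\epsilon_{m}^{\alpha}\;vT\big(z_{1},\ldots,z_{k}(i_{\alpha})e_{i_{\alpha}},\ldots,z_{m}\big)\Big]=K^{\theta}G_{\alpha}(y)\,.
\]
The indices $i_{\alpha}$ are distinct. By Jensen's inequality and \eqref{basic},
\begin{equation}\label{fixed}
K^{r\theta}\sum_{\alpha\in\Lambda}\Vert G_{\alpha}(y)\Vert^{r}
\leq\prod_{j=1}^{m}\Big(Z+K\sum_{\alpha\in\Lambda}\sum_{i\in B_{j}^{\alpha}}w_{j}(i)\Big)^{r\theta_{j}}.
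\end{equation}

This holds for every $y$ and every $\Lambda$. We now choose $y$ uniformly and then put each $\alpha$ in $\Lambda$ with probability $\chi_{\alpha}(y)$. The sets $B_{j}^{\alpha}$ are disjoint, so each parenthesis in \eqref{fixed} has expectation at most $Z+WZ\leq2WZ$. Since $\sum_{j}r\theta_{j}\leq1$, H\"older's inequality bounds the expectation of the right-hand side by $(2WZ)^{r\theta}$. The expectation of the left-hand side is $K^{r\theta}\sum_{\alpha}\E_{y}[\chi_{\alpha}\Vert G_{\alpha}\Vert^{r}]$.
\end{proof}

\noindent To apply the lemma we split the multi-indices into clusters according to the value of $\bi_{A}$. The disjoint sets are obtained by keeping only a sparse random family of clusters.

\begin{proposition}\label{second}
Let $k\in A\subseteq[m]$, $0<\eta\leq\frac12$ and $\kappa,\ell\geq0$. Let $\mathcal{G}_{\kappa,\ell}$ be the set of $\bi$ in the support of $P$ with $U\geq s\kappa$ and $V\leq\ell$, and let
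\[
E_{2}(\kappa,\ell)=\kappa\Big(1-\frac1\lambda-2\sigma(\ell)-2\eta\Big)-\frac{U+\ell}{\lambda}-\delta\,.
\]
Then
\[
S\;\E_{P}\big[\mathbf{1}_{\mathcal{G}_{\kappa,\ell}}\,e^{E_{2}(\kappa,\ell)}\big]\leq\frac{4W}{\eta}\,.
\]
\end{proposition}

\begin{proof}
Put $\mathcal{G}=\mathcal{G}_{\kappa,\ell}$, $K=e^{\kappa}$ and $\rho=\eta e^{-\ell}$. We call \emph{clusters} the points $\alpha$ of the support of $P_{A}$. A pair $(j,i)$ with $P_{j}(i)>0$ is \emph{attached} to $\alpha$ if
\[
P(\bi_{A}=\alpha\mid i_{j}=i)\geq e^{-\ell}\,.
\]
Each pair is attached to at most $e^{\ell}$ clusters. For $\bi$ in the support of $P$, the pair $(j,i_{j})$ is attached to $\bi_{A}$ exactly when $h_{A\cup\{j\}}(\bi)-h_{j}(\bi)\leq\ell$.

Let $\mathcal{F}$ be a family of clusters, to be chosen at random later. For $\alpha\in\mathcal{F}$, let $B_{j}^{\alpha}$ be the set of $i$ such that $(j,i)$ is attached to $\alpha$ and to no other member of $\mathcal{F}$. For fixed $j$ these sets are disjoint. Since $k\in A$, we have $B_{k}^{\alpha}\subseteq\{\alpha_{k}\}$. We define
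\[
\Gamma=\{\alpha\in\mathcal{F}:B_{k}^{\alpha}\neq\emptyset\}\,,\qquad
w_{j}(i)=\frac{P(\bi_{A}\in\mathcal{F},\ i_{j}=i)}{\rho}\,,\qquad
Z=\frac{P_{A}(\mathcal{F})}{\rho}\,.
\]
Each $w_{j}$ has sum $Z$. Let $w(\bi)$, $\mu_{\alpha}$ and $G_{\alpha}$ be as in Lemma~\ref{boost}.

For $\bi\in\mathcal{G}$ choose $x_{\bi}^{*}\in Y^{*}$ of norm $1$ with $x_{\bi}^{*}(va_{\bi})=\Vert va_{\bi}\Vert$. For $\alpha\in\Gamma$ let
\[
\psi_{\alpha}(y)=\sum_{\bi\in\mathcal{G},\ \bi_{A}=\alpha}e^{-U(\bi)}\,y_{\bi}\,x_{\bi}^{*}\,,\qquad\chi_{\alpha}=\Vert\psi_{\alpha}\Vert\,.
\]
The numbers $e^{-U(\bi)}=P(\bi)/P_{A}(\alpha)$ in this sum add up to at most $1$, so $\chi_{\alpha}\leq1$. Each of them is at most $K^{-s}$. Hence, by \eqref{dual},
\[
\E_{y}\chi_{\alpha}\leq W\big(K^{-s(s'-1)}\big)^{1/s'}=W/K\,.
\]
By the orthogonality of the Walsh functions,
\[
c_{\alpha}:=\E_{y}\langle\psi_{\alpha},G_{\alpha}\rangle
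=\sum_{\bi\in\mathcal{G},\ \bi_{A}=\alpha}e^{-U(\bi)}K^{-2\mu_{\alpha}(\bi)}\,w(\bi)\,\Vert va_{\bi}\Vert\,.
\]
H\"older's inequality gives $c_{\alpha}\leq(W/K)^{1/r'}\big(\E_{y}[\chi_{\alpha}\Vert G_{\alpha}\Vert^{r}]\big)^{1/r}$. Using H\"older's inequality once more, and then Lemma~\ref{boost} and \eqref{exponents}, we obtain
\begin{equation}\label{tested}
\sum_{\alpha\in\Gamma}\Big(\frac{P_{A}(\alpha)}{\rho}\Big)^{1/r'}c_{\alpha}
\leq\Big(\frac{WZ}{K}\Big)^{1/r'}\Big(\frac{2WZ}{K}\Big)^{\theta}
\leq2W\Big(\frac ZK\Big)^{1-1/\lambda}.
\end{equation}

We now put each cluster in $\mathcal{F}$ independently with probability $\rho$. Then $Z$ has mean $1$, so the right-hand side of \eqref{tested} has mean at most $2WK^{-(1-1/\lambda)}$.

To estimate the left-hand side, fix $\bi\in\mathcal{G}$ and let $\alpha=\bi_{A}$. Since $V\leq\ell$, the pair $(k,i_{k})$ is attached to $\alpha$. So $\alpha\in\Gamma$ exactly when $\alpha$ is chosen and the other clusters to which $(k,i_{k})$ is attached are not. This event has probability at least $\rho(1-\rho e^{\ell})\geq\rho/2$.

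Conditionally on $\alpha\in\Gamma$, every other cluster is chosen with probability at most $\rho$. Thus, if $(j,i_{j})$ is attached to $\alpha$, the conditional probability that $i_{j}\notin B_{j}^{\alpha}$ is at most $\rho e^{\ell}=\eta$. The remaining indices $j$ have total weight $\sigma(\ell)$. It follows that the conditional mean of $\mu_{\alpha}(\bi)$ is at most $\sigma(\ell)+\eta$. By convexity, that of $K^{-2\mu_{\alpha}(\bi)}$ is at least $K^{-2\sigma(\ell)-2\eta}$.

Also, if $\alpha\in\mathcal{F}$, then $w_{j}(i_{j})\geq\rho^{-1}e^{-h_{A\cup\{j\}}}$ for all $j$, and so $w(\bi)\geq\rho^{-\theta}e^{-\theta h_{A}-\delta}$. Altogether, the contribution of $\bi$ to the mean of the left-hand side of \eqref{tested} is at least
\[
\frac\rho2\cdot\Big(\frac{e^{-h_{A}}}{\rho}\Big)^{1/r'}\cdot P(\bi)e^{h_{A}}\cdot K^{-2\sigma(\ell)-2\eta}\cdot\rho^{-\theta}e^{-\theta h_{A}-\delta}\cdot Se^{-h/\lambda}\,.
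\]
By \eqref{exponents}, this equals
\[
\frac S2\,P(\bi)\,\rho^{1/\lambda}\,e^{-U/\lambda-\delta}\,K^{-2\sigma(\ell)-2\eta}\,.
\]
We sum over $\bi\in\mathcal{G}$ and use $\rho^{1/\lambda}\geq\eta e^{-\ell/\lambda}$ to get the result.
\end{proof}

\noindent It remains to choose $k$ and $A$, with $A$ of bounded size. We do this by conditioning on a few random coordinates, a device known as pinning or correlation rounding \cite{Mo,RT}.

\begin{lemma}\label{pinning}
Let $0<\eta\leq\frac12$ and $R=\lceil2/\eta\rceil$, and assume that $\theta>0$. There are $k\in A\subseteq[m]$ with $|A|\leq R$ such that the set $\mathcal{H}$ of those $\bi$ for which
\begin{equation}\label{good}
\sum_{j}\theta_{j}(h_{j}-h_{k})_{+}\leq\eta d\qquad\text{and}\qquad\delta\leq\eta d
\end{equation}
satisfies $P(\mathcal{H})\geq\eta/2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability on $[m]$ given by $\nu(j)=\theta_{j}/\theta$. Choose $k,j_{1},\ldots,j_{R}$ independently according to $\nu$, and put $A_{t}=\{k,j_{1},\ldots,j_{t}\}$. Let $A=A_{t}$, with $t$ chosen independently and uniformly in $\{0,\ldots,R-1\}$. By Fubini's theorem, it is enough to show that each fixed $\bi$ in the support of $P$ satisfies \eqref{good} with probability at least $\eta/2$.

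Order the indices $j$ so that $h_{j}(\bi)$ decreases, and take the shortest initial segment of $\nu$-measure at least $\eta$. If $k$ lies in this segment, then $\nu\{j:h_{j}>h_{k}\}\leq\eta$. Since $h_{j}-h_{k}\leq d$ and $\theta\leq1$, the first condition in \eqref{good} holds.

For any fixed $k$, the mean of $\delta$ with respect to $t,j_{1},\ldots,j_{R}$ is
\[
\frac\theta R\sum_{t=0}^{R-1}\E\big[h_{A_{t+1}}-h_{A_{t}}\big]\leq\frac{h-h_{k}}{R}\leq\frac{\eta d}{2}\,.
\]
By Markov's inequality, the second condition holds with conditional probability at least $\frac12$. (If $d=0$, then $\delta=0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with \eqref{main-ii}. For $A=[m]$ we have $V=d$, so $\lambda\geq s$ implies $E_{1}\geq M$. Proposition~\ref{first} then gives $S^{r}\E_{P}e^{rM}\leq W^{r}$ for every $k$. If $\theta=0$, then $M=0$ and $S\leq W$. Otherwise we average over $k$ with weights $\theta_{k}/\theta$. At each $\bi$ this average of $M$ is $0$, so Jensen's inequality gives $S\leq W$ again.

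We now prove \eqref{main-i}. Here $\lambda>r$, so $\theta>0$. Let $\eta=\frac{1}{360s}$, and take $R$, $k$, $A$ and $\mathcal{H}$ from Lemma~\ref{pinning}. By Proposition~\ref{first},
\begin{equation}\label{partone}
S\,P(E_{1}\geq0)\leq S\,P(E_{1}\geq0)^{1/r}\leq2^{R/2}W\,.
\end{equation}
We claim that for each $\bi\in\mathcal{H}$ with $E_{1}<0$ there are integers $\kappa,\ell\geq0$ such that
\begin{equation}\label{claim}
\bi\in\mathcal{G}_{\kappa,\ell}\qquad\text{and}\qquad E_{2}(\kappa,\ell)\geq\frac{\kappa+\ell}{144s}-3\,.
\end{equation}

Fix such an $\bi$. From \eqref{good} and $E_{1}<0$ we get
\begin{equation}\label{M}
-\eta d\leq M<\frac d\lambda-\frac Vs\,.
\end{equation}
This forces $U>0$, because $\frac1s-\frac1\lambda>\eta$. Next, since
\[
h_{A\cup\{j\}}-h_{j}-V=(h_{A\cup\{j\}}-h_{A})+(h_{k}-h_{j})\,,
\]
the two conditions in \eqref{good} give
\begin{equation}\label{area}
\int_{0}^{\infty}\sigma(V+x)\,dx
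=\sum_{j}\theta_{j}\big(h_{A\cup\{j\}}-h_{j}-V\big)_{+}
\leq\delta+\sum_{j}\theta_{j}(h_{k}-h_{j})_{+}
\leq M+2\eta d\,.
\end{equation}
Consider, for $0\leq x\leq3U/s$, the function
\[
\Phi(x)=\frac Us\Big(1-\frac1\lambda-2\sigma(V+x)-2\eta\Big)-\frac{d+x}{\lambda}-\delta\,,
\]
and let $\overline\Phi$ be its mean on this interval. We use \eqref{area}, then \eqref{M}, and finally $\lambda\geq3s\geq6$, to obtain
\begin{align*}
\overline\Phi
&\geq\frac Us-\frac{5U}{2s\lambda}-\frac d\lambda-\frac23(M+2\eta d)-\frac{2\eta U}{s}-\eta d\\
&\geq\frac Us+\frac{2V}{3s}-\frac{5U}{2s\lambda}-\frac{5d}{3\lambda}-5\eta d\\
&\geq\frac Us\Big(1-\frac{5}{12}-\frac59\Big)+\frac Vs\Big(\frac23-\frac59\Big)-5\eta d
\;\geq\;\frac{d}{36s}-5\eta d\;=\;\frac{d}{72s}\,.
\end{align*}
Choose $x$ in the interval with $\Phi(x)\geq\frac{d}{72s}$, and let $\kappa=\lfloor U/s\rfloor$ and $\ell=\lceil V+x\rceil$. Then $\bi\in\mathcal{G}_{\kappa,\ell}$. The function $\sigma$ is nonincreasing, and each of the two roundings costs at most $1$, so $E_{2}(\kappa,\ell)\geq\Phi(x)-2$. Moreover,
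\[
\kappa+\ell\leq\frac{4U}{s}+V+1\leq2d+1\,.
\]
This proves \eqref{claim}.

By Proposition~\ref{second}, for given $\kappa$ and $\ell$, the set of $\bi$ that satisfy \eqref{claim} has probability at most $\frac{4e^{3}W}{\eta S}e^{-(\kappa+\ell)/(144s)}$. We sum over $\kappa$ and $\ell$ and add \eqref{partone} to conclude that
\[
\frac\eta2\,S\leq S\,P(\mathcal{H})\leq2^{R/2}W+\frac{4e^{3}W}{\eta}\sum_{\kappa,\ell=0}^{\infty}e^{-(\kappa+\ell)/(144s)}\,.
\]
Since $\eta$ and $R$ depend only on $s$, this gives $S\leq C_{s}W$.
\end{proof}

\section{Some consequences}

\begin{proof}[Proof of Theorem~\ref{scalar}]
The space $\K$ has Walsh cotype $2$ with constant $1$, and its identity has $(1,1)$--summing norm $1$. The assumption $\sum1/p_{j}\geq\frac56$ means that $\lambda\geq6$. So Theorem~\ref{main}\eqref{main-i} applies with $r=1$ and $s=2$.
\end{proof}

\noindent We turn to mappings with values in sequence spaces. The exponents in the next result are those of \cite[Propositions~4.4 and~4.5]{DS}.

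\begin{proposition}
Let $\theta=\frac{1}{p_{1}}+\cdots+\frac{1}{p_{m}}$. In each of the following cases there is a constant $C$, independent of $m$ and of $p_{1},\ldots,p_{m}$, such that the inequality holds for all continuous $m$-linear $T$ on $\ell_{p_{1}}\times\cdots\times\ell_{p_{m}}$.
\begin{enumerate}
\item Let $1\leq u\leq q\leq2$ with $q>1$, and let $\frac1\lambda=\frac12+\frac1u-\frac1q-\theta$. If $3q'\leq\lambda<\infty$ and $T$ takes values in $\ell_{u}$, then
\[
\Big(\sum_{\bi}\Vert a_{\bi}\Vert_{\ell_{q}}^{\lambda}\Big)^{1/\lambda}\leq C\Vert T\Vert\,.
\]
\item Let $1<q<\infty$, and let $\frac1\lambda=1-\big|\frac1q-\frac12\big|-\theta$. If $3\max\{q,q'\}\leq\lambda<\infty$ and $T$ takes values in $\ell_{1}$, then for every operator $v:\ell_{1}\to\ell_{q}$,
\[
\Big(\sum_{\bi}\Vert va_{\bi}\Vert^{\lambda}\Big)^{1/\lambda}\leq C\Vert v\Vert\,\Vert T\Vert\,.
\]
\end{enumerate}
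\end{proposition}

\begin{proof}
In the first case, the inclusion $\ell_{u}\hookrightarrow\ell_{q}$ is $(r,1)$--summing with $\frac1r=\frac12+\frac1u-\frac1q$, by the theorem of Bennett and Carl \cite{Be,Ca}. In the second, Kwapie\'n's theorem \cite{Kw} gives $\pi_{r,1}(v)\leq c_{q}\Vert v\Vert$ with $\frac1r=1-|\frac1q-\frac12|$. In both cases $r\leq2$, and we apply Theorem~\ref{main}\eqref{main-i} with $s=\max\{q,q'\}$.
\end{proof}

\noindent For real spaces, cotype cannot replace Walsh cotype in Theorem~\ref{main}, and the condition $\lambda\geq s$ in part \eqref{main-ii} is sharp. To state this, let $X$ have cotype $q$ and let $q\leq\lambda<\infty$. Denote by $D_{X}(m,\lambda)$ the best constant in
\[
\Big(\sum_{\bi}\Vert a_{\bi}\Vert^{\lambda}\Big)^{1/\lambda}\leq D_{X}(m,\lambda)\Vert T\Vert
\]
for $m$-linear mappings from $\ell_{p}$ to $X$, where $\frac mp=\frac1q-\frac1\lambda$. This is the inequality in \cite[Proposition~4.3]{DS}.

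\begin{proposition}
Let $X$ be a real Banach space of cotype $q$.
\begin{enumerate}
\item If $X$ has nontrivial type, then $\sup_{m}D_{X}(m,\lambda)<\infty$ for all large enough $\lambda$.
\item If $X$ has trivial type, then $D_{X}(m,\lambda)\geq2^{m/\lambda}$ for all $m$ and $\lambda$.
\item If $X=\ell_{u}$ with $1<u\leq2$, and $q=2$, then $\sup_{m}D_{X}(m,\lambda)<\infty$ if and only if $\lambda\geq u'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identity of $X$ is $(q,1)$--summing \cite[Theorem~11.17]{DJT}. If $X$ has nontrivial type, it has Walsh cotype $s$ for some $s\geq q$ by \cite{Bo}. For $\ell_{u}$ we can take $s=u'$. Theorem~\ref{main}\eqref{main-ii} now gives both upper bounds.

For the lower bounds, let $1\leq u\leq2$ and define a mapping with values in $\ell_{u}^{2^{m}}$ by
\[
T(z_{1},\ldots,z_{m})=\Big(\prod_{j=1}^{m}\frac{z_{j}(1)+\epsilon_{j}z_{j}(2)}{2}\Big)_{\epsilon\in\{-1,1\}^{m}}.
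\]
For real numbers $|a+b|+|a-b|=2\max\{|a|,|b|\}$, so the $\ell_{1}$ norm of this vector is at most $\prod_{j}\Vert z_{j}\Vert_{\infty}$. Hence $\Vert T\Vert\leq1$. There are $2^{m}$ nonzero coefficients, each of norm $2^{-m/u'}$, so the constant is at least $2^{m(1/\lambda-1/u')}$. This finishes the third statement. For the second we take $u=1$ and recall that a space of trivial type contains almost isometric copies of every $\ell_{1}^{N}$ \cite[Chapter~13]{DJT}.
\end{proof}

\section{Final comments}

Our results can be read in terms of multiple summing mappings, as in \cite[Section~5]{DS}. A finite family in a Banach space $X_{j}$ defines an operator $\ell_{p_{j}}^{n}\to X_{j}$ whose norm is the weak $\ell_{p_{j}'}$ norm of the family. Composing with these operators, we see that under the assumptions of Theorem~\ref{scalar} every continuous $m$-linear form $T$ on $X_{1}\times\cdots\times X_{m}$ is multiple $(\lambda;p_{1}',\ldots,p_{m}')$--summing, with summing norm at most $C\Vert T\Vert$. The constant depends neither on the spaces nor on their number.

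We have not settled the whole range $m<p\leq2m$. For real scalars, our argument does not decide whether the constants are bounded when $6m/5<p\leq2m$. It also gives no information on the Bohnenblust--Hille constants. The factor $3$ in Theorem~\ref{main} comes from balancing Propositions~\ref{first} and~\ref{second}. We have no reason to think that it is optimal, and we have not tried to make $C_{s}$ small.

\end{document}
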